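# Tensor-train approximation: an almost linear time scheme and tight hardness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a tensor of order $N$, we compute a tensor train of rank at most $r$ whose error is within a factor $1+\varepsilon$ of the best possible. After one SVD sweep, the search takes time $2^{\mathrm{poly}(r/\varepsilon)}N^{1+o(1)}$. Previous algorithms with this guarantee were exponential in $N^2$. With leverage score sampling, the method finds a globally near-optimal tensor train for any bounded tensor, up to additive error, from polynomially many entries. We also show that the two known polynomial-time guarantees for unbounded rank are optimal. The known tradeoff between rank and error is NP-hard to improve. Under the Small-Set Expansion Hypothesis, so is the factor $\sqrt{N-1}$ of TT-SVD, for every $N\ge3$.

## 1. Introduction

Let $X\in(\mathbb R^n)^{\otimes N}$. The unfolding $X_{(k)}$ at *cut* $k$ is the matrix with rows indexed by modes $1,\dots,k$ and columns indexed by the other modes. Let $\mathrm{TT}_r$ be the set of tensors whose unfoldings all have rank at most $r$. These are the tensor trains, or matrix product states, of rank at most $r$. With $\|\cdot\|$ the Frobenius norm, put
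$$\mathrm{OPT}_r(X)=\min_{Y\in \mathrm{TT}_r}\|X-Y\|^2 .$$
All approximation factors below refer to squared error.

Bharadwaj, Rakhshan, Malik and Rabusseau [1] use leverage score sampling to make each step of alternating least squares polynomial in $N$. Their guarantee concerns one least squares step and does not compare the final tensor with $\mathrm{OPT}_r$. We ask whether the decomposition problem itself can be solved without exponential dependence on $N$.

### Previous results

- **TT-SVD** (Oseledets [2]) achieves the factor $N-1$ with rank $r$. Problem 6.1 of [3] asks whether a polynomial-time algorithm can improve this bound, and its analogue for other trees, for general ranks. For Tucker decomposition, Fahrbach and Ghadiri [4] showed that several standard algorithms do not.
- **Mahankali, Woodruff and Zhang** [5] achieve $1+\varepsilon$ with rank $r$, in time containing the factor $\exp(\Theta(N^2r^2\varepsilon^{-1}\log(Nr/\varepsilon)))$. This extends the order-three algorithm of Song, Woodruff and Zhong [6].
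- **Cedillo Vayson de Pradenne and Cotler** [7] achieve the factor $(K+1)/(K+1-r)$ in polynomial time, with any output rank $K\ge r$. With rank $r$ they also achieve the *additive* bound $\mathrm{OPT}_r+\varepsilon\|X\|^2$, in time $(Nr/\varepsilon)^{O(r^2/\varepsilon^2+nr^2)}$ times a polynomial.
- **Cross approximation** reads few entries, but its error bounds depend on having suitable interpolation sets; see [8].

### New results

Running times count arithmetic operations, with exact SVDs at their usual cost. Throughout, $0<\varepsilon\le1$.

**Theorem 1 (approximation scheme).** A deterministic algorithm, given $X$, $r$ and $\varepsilon$, returns $Y\in\mathrm{TT}_r$ with
$$\|X-Y\|^2\le(1+\varepsilon)\,\mathrm{OPT}_r(X).$$
Its cost is that of one TT-SVD sweep at rank $O(r/\varepsilon^2)$, plus
$$Nn\,\mathrm{poly}(r/\varepsilon)+2^{\mathrm{poly}(r/\varepsilon)}N^{1+o(1)}.$$
The same holds over $\mathbb C$.

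The sweep takes polynomial time whether $X$ is dense, sparse, or a tensor train. For a train of rank $D$, it takes time $Nn\,\mathrm{poly}(D,r/\varepsilon)$.

Compared with [5], the dependence on $N$ drops from exponential in $N^2$ to almost linear. Compared with [7], the error is relative, the mode size leaves the exponent, and the power of $N$ no longer depends on $r$ or $\varepsilon$. Theorem 1 can also replace the pure-target optimizer in the quantum learning algorithm of [7].

**Theorem 2 (a global guarantee from few entries).** Let $f:[n]^N\to\mathbb R$ satisfy $\mathbb E f^4\le1$ under the uniform distribution. A randomized algorithm reads $O(N^3n^2r^4/\varepsilon^8)$ entries of $f$ and, with probability at least $9/10$, returns $g\in \mathrm{TT}_r$ with
$$\mathbb E(f-g)^2\le\min_{h\in\mathrm{TT}_r}\mathbb E(f-h)^2+\varepsilon .$$
It runs in time $\mathrm{poly}(N,n,r,1/\varepsilon)+2^{\mathrm{poly}(r/\varepsilon)}N^{1+o(1)}$.

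No initial guess or low-rank assumption is needed. The additive term is unavoidable: a tensor with one nonzero entry has rank one, and finding that entry takes $\Omega(n^N)$ queries.

**Theorem 3 (the rank–error tradeoff is optimal).** Fix a rational $\theta\in(0,1)$ and $\varepsilon>0$. Given a unit tensor $X$ as a tensor train, and integers $r\le K$ with $r/(K+1)=\theta$, it is NP-hard to distinguish
$$\mathrm{OPT}_r(X)\le1-\theta+\varepsilon\qquad\text{from}\qquad \mathrm{OPT}_K(X)\ge1-\varepsilon .$$

So the factor $1/(1-\theta)$ of [7] is optimal for every such $\theta$, unless P = NP. Letting $\theta\to1$ rules out every constant factor at output rank $r$. In particular, the dependence on $r$ in Theorem 1 cannot be made polynomial.

**Theorem 4 (TT-SVD is optimal).** Assume the Small-Set Expansion Hypothesis. For every fixed $N\ge3$ and $\varepsilon>0$, it is NP-hard to approximate $\mathrm{OPT}_r(X)$ within the factor $N-1-\varepsilon$, given $r$ and a dense tensor $X$ of order $N$.

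Under this hypothesis, the constant in Problem 6.1 of [3] cannot be lowered for tensor trains of any order $N\ge 3$.

**Notation.** We write $\langle A,B\rangle=\operatorname{tr}(A^*B)$, use $\preceq$ for the positive semidefinite order, and write $\mathbf 1$ for the identity matrix. Sections 2 and 3 hold over $\mathbb F=\mathbb R$ or $\mathbb C$.

## 2. Reduction to bounded rank

We use the sweep of [7], which applies the shrinkage of Frequent Directions [9] at each cut. We refine its analysis to show that it preserves the cost of every rank-$r$ train up to *relative* error. This gives a coreset in the sense of [10].

Put $Z_0=X$. For $k=1,\dots,N-1$, do the following.

1. Reshape $Z_{k-1}$ into a matrix $A_k$ whose columns are indexed by modes $k+1,\dots,N$. It has at most $Kn$ rows.
2. Take a matrix $\Gamma_k\succeq0$ with $\|\Gamma_k-A_kA_k^*\|_{\rm op}\le\xi_k$. Let its eigenvalues be $\mu_1\ge\mu_2\ge\cdots$, padded with zeros, with unit eigenvectors $u_i$.
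3. Let $C_k$ have rows $\sqrt{1-\mu_{K+1}/\mu_i}\;u_i^*$ for $i\le K$, with a zero row when $\mu_i=0$. Put $Z_k=C_kA_k$.

The *exact* sweep has all $\xi_k=0$. The contractions $C_k$ compose to a contraction $C$ with $CX=Z_{N-1}$. Define
$$X'=C^*CX,\qquad \Delta=\|X\|^2-\|CX\|^2,\qquad \theta=\frac r{K+1},\qquad \omega=\theta\Delta+2r\sum_k\xi_k .$$
The cores $C_1^*,\dots,C_{N-1}^*,Z_{N-1}$ exhibit $X'\in\mathrm{TT}_K$.

Let $|Y|^2=\|Y\|^2-\|CY\|^2$. This defines a seminorm with $|Y|\le\|Y\|$ and $|X|^2=\Delta$.

**Lemma 5.** For every $Y\in\mathrm{TT}_r$,
$$|\langle X-X',Y\rangle|\le\sqrt\omega\,|Y|,\qquad \|X-X'\|^2\le\Delta\le\|X-Y\|^2+\omega. \tag{1}$$
If the sweep is exact and $\theta\le1/2$, then, with $c=\|X\|^2-\|X'\|^2\ge0$,
$$\Big|\,\|X'-Y\|^2+c-\|X-Y\|^2\Big|\le7\sqrt\theta\,\|X-Y\|^2. \tag{2}$$

For the exact sweep, (1) recovers the factor $1/(1-\theta)$ of [7].

*Proof.* Put $D_k=(\mathbf 1-C_k^*C_k)^{1/2}$ and $\Delta_k=\|D_kA_k\|^2$, so that $\sum_k\Delta_k=\Delta$. The eigenvalues of $D_k\Gamma_kD_k$ are $\min(\mu_i,\mu_{K+1})$. By Weyl's inequality,
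$$\|D_kA_k\|_{\rm op}^2\le\mu_{K+1}+\xi_k,\qquad \Delta_k\ge(K+1)(\mu_{K+1}-\xi_k).$$
Hence $r\sum_k\|D_kA_k\|_{\rm op}^2\le\omega$.

Apply the same contractions to $Y$, obtaining matrices $B_k$ in place of $A_k$. Each $B_k$ is a left multiple of $Y_{(k)}$, so it has rank at most $r$. Telescoping gives
$$\langle X-X',Y\rangle=\sum_k\langle D_kA_k,D_kB_k\rangle,\qquad |Y|^2=\sum_k\|D_kB_k\|^2 .$$
The $k$th inner product has modulus at most $\sqrt r\,\|D_kA_k\|_{\rm op}\|D_kB_k\|$. Cauchy–Schwarz proves the first inequality of (1). It follows that
$$\|X-Y\|^2\ge|X-Y|^2\ge\Delta-2\sqrt\omega\,|Y|+|Y|^2\ge\Delta-\omega .$$
Also $\|X-X'\|^2\le\Delta$, because $(\mathbf 1-C^*C)^2\preceq \mathbf 1-C^*C$.

For (2), put $d=\|X-Y\|$. Then $\Delta\le2d^2$ and $|Y|\le|X|+|X-Y|\le(\sqrt2+1)d$. The left side of (2) equals $2|\mathrm{Re}\langle X-X',Y\rangle|$. By (1), this is at most $2\sqrt{2\theta}(\sqrt2+1)d^2\le7\sqrt\theta\,d^2$. ∎

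## 3. The approximation scheme

The main step is the following.

**Proposition 6.** Given a tensor train $X\in\mathrm{TT}_K$ and $r\le K$, one can find $Y\in\mathrm{TT}_r$ with $\|Y\|\le\|X\|$ and $\|X-Y\|^2\le(1+\varepsilon)\mathrm{OPT}_r(X)$ in time
$$Nn\,\mathrm{poly}(K)+N\,\big(K\log(2N)/\varepsilon\big)^{O(K^3)} .$$

Earlier dynamic programs for tensor trains [7, 11, 12] round a small matrix at every cut. The $N$ rounding errors add up, which forces precision $\varepsilon/N$ and a table of size $N^{\mathrm{poly}(K)}$.

We need only precision $1/\mathrm{polylog}\,N$. If a singular direction is much heavier than the error incurred on an interval, the choices made in that interval hardly change what the direction is worth. It can therefore be priced once for the whole interval. We recurse on subintervals with one more heavy direction. There are only $K$ directions, so the recursion has depth $K+1$, independently of $N$.

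### 3.1 States

Write $\mathrm{OPT}=\mathrm{OPT}_r(X)$. By (1), the exact sweep at rank $r$ computes a number $\tau$, namely its $\Delta$, with
$$\mathrm{OPT}\le\tau\le(r+1)\mathrm{OPT}.$$
If $\tau=0$, return $X$. Assume from now on that $\tau>0$.

For $0\le k\le N$, let $G_k$ be the partial trace of $XX^*$ over modes $1,\dots,k$. Let $V_k$ be its range. Then $\dim V_k\le K$, $\dim V_0=\dim V_N=1$, and $V_{k-1}\subseteq\mathbb F^n\otimes V_k$. All matrices at cut $k$ are regarded as operators on $V_k$, where $G_k$ is invertible.

For $k\le l$, the partial trace over modes $k+1,\dots,l$ defines a map $\Phi_{k,l}$ from operators on $V_k$ to operators on $V_l$. It is positive and trace preserving, and $\Phi_{k,l}G_k=G_l$. Its adjoint $\Phi^*_{k,l}$ is positive and sends $\mathbf 1$ to $\mathbf 1$. Hence the adjoint does not increase the operator norm of a Hermitian matrix. After orthogonalizing the cores, all $G_k$ and $\Phi_{k-1,k}$ can be computed in time $Nn\,\mathrm{poly}(K)$.

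A *state* at cut $k$ is a matrix $H$ of rank at most $r$ with $0\preceq H\preceq G_k$. A *path* is a sequence of states at consecutive cuts with $H_k\preceq\Phi_{k-1,k}H_{k-1}$. Its last state is a *descendant* of its first.

**Lemma 7.** A path $G_0=H_0,H_1,\dots,H_N$ yields, in time $Nn\,\mathrm{poly}(K)$, a tensor $Y\in\mathrm{TT}_r$ with $\|Y\|\le\|X\|$ and $\|X-Y\|^2\le\|X\|^2-\operatorname{tr}H_N$.

*Proof.* Choose $z_k\in\mathbb F^{r_k}\otimes V_k$ such that the partial trace of $z_kz_k^*$ over the first factor is $H_k$. We may take $r_k\le r$, $r_0=r_N=1$ and $z_0=X$.

View $z_{k-1}$ as an element of $(\mathbb F^{r_{k-1}}\otimes\mathbb F^n)\otimes V_k$. The corresponding partial trace is $\Phi_{k-1,k}H_{k-1}\succeq H_k$. Whenever $B^*B\preceq A^*A$, the matrix $BA^+$ is a contraction taking $A$ to $B$. So $z_k=(T_k\otimes\mathbf 1)z_{k-1}$ for a contraction $T_k$.

The composition of the $T_k$ is a functional $\langle U,\cdot\rangle$ with $U\in\mathrm{TT}_r$, $\|U\|\le1$ and $|\langle U,X\rangle|^2=\operatorname{tr}H_N$. Take $Y=\langle U,X\rangle U$. ∎

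### 3.2 The algorithm

Put
$$\delta=\frac{\varepsilon}{330\,rK^2},\qquad L=\lceil10\,\delta^{-2}\log_2^2(2N)\rceil .$$
At each cut $k$, use standard grids to construct three finite sets of Hermitian matrices.

- $\mathcal Z_k$ consists of orthogonal projectors of rank at most $r$. It is a $\delta$-net of all such projectors in operator norm.
- $\mathcal P_k$ is a $\delta$-net of the unit ball in operator norm.
- $\mathcal S_k$ consists of the matrices $\mu\,G_k^{-1/2}MG_k^{-1/2}$. Here $\mu=2^i\tau/N\le8K\tau$ with $i\ge0$ an integer, and $M$ runs over a $(\delta/L)$-net of the unit ball in trace norm.

The last set has the following property. If $S\succeq0$, $\langle G_k,S\rangle\le\nu$ and $\tau/N\le\nu\le4K\tau$, then some $\tilde S\in\mathcal S_k$ satisfies
$$|\langle H,S-\tilde S\rangle|\le2\nu\delta/L\quad\text{for all }0\preceq H\preceq G_k. \tag{3}$$
To see this, choose $\mu\in[\nu,2\nu]$, approximate $G_k^{1/2}SG_k^{1/2}/\mu$ by $M$, and use $\|G_k^{-1/2}HG_k^{-1/2}\|_{\rm op}\le1$.

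For $t\ge0$, put
$$\hat t=\min\{\max\{t,\tau/N\},\,2\tau/\delta^2\}.$$
The *class* of $t$ is $\lfloor\log_2(N\hat t/\tau)\rfloor$. There are $O(\log(N/\delta))$ classes.

Intervals $(a,b]$ have integer endpoints $0\le a<b\le N$. An interval is *dyadic* if it has the form $(i2^h,(i+1)2^h]$ with $h\ge0$.

The procedure $\mathrm{Search}_j(I,H)$ takes an interval $I=(a,b]$ and a state $H$ at cut $a$. It returns a list of descendants of $H$ at cut $b$, with pointers to their paths.

**Case $j=K+1$.** If $b>a+1$, return the empty list. Otherwise put $A=\Phi_{a,b}H$. For each $Z\in\mathcal Z_b$, return $A^{1/2}\Pi_ZA^{1/2}$, where $\Pi_Z$ is the orthogonal projector onto the range of $A^{1/2}Z$.

**Case $j\le K$.** Put $\mathcal L_a=\{H\}$. For $l=a+1,\dots,b$, do the following.

1. *Generate.* For every dyadic interval $(k,l]\subseteq I$ and every $H_1\in\mathcal L_k$, collect the states returned by $\mathrm{Search}_{j+1}((k,l],H_1)$.
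2. *Prune.* Group the collected states $H'$ by the class of $\operatorname{tr}H-\operatorname{tr}H'$. For each group, each $P\in\mathcal P_b$ and each $\tilde S\in\mathcal S_l$, keep one state of the group that maximizes
$$\langle H',\ \Phi^*_{l,b}P-\tilde S\rangle .$$
The kept states form $\mathcal L_l$.

Return $\mathcal L_b$.

The algorithm calls $\mathrm{Search}_0((0,N],G_0)$, takes a returned state of largest trace, and applies Lemma 7.

**Running time.** All list sizes, and the number of pruning rules, are bounded by some $\Lambda=(K\log(2N)/\varepsilon)^{O(K^2)}$. An interval $I$ has at most $2|I|$ dyadic subintervals, of total length at most $|I|\log_2(2N)$. So $\mathrm{Search}_j$ costs at most $c_j|I|$, where
$$c_{K+1}\le\Lambda\,\mathrm{poly}(K),\qquad c_j\le\Lambda\log_2(2N)\,c_{j+1}+\Lambda^3\mathrm{poly}(K).$$
This gives the time stated in Proposition 6.

### 3.3 Rigid intervals

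The objects in this subsection are used only in the analysis.

Let $Y_\star$ be an optimal solution. It is nonzero because $X\ne0$. Take the projector onto the range of the partial trace of $Y_\star Y_\star^*$ over modes $1,\dots,k$, and let $Q_k$ be its compression to $V_k$. These ranges are nested in the same way as the $V_k$. Therefore
$$0\preceq Q_k\preceq\mathbf 1,\qquad \operatorname{rank}Q_k\le r,\qquad Q_k\preceq\Phi^*_{k,l}Q_l\quad(k\le l). \tag{4}$$
Moreover, $Q_N=1$ and $\langle G_0,Q_0\rangle=\|X\|^2-\mathrm{OPT}$.

Define the *budget* of an interval by
$$\beta(k,l]=\langle G_l,Q_l\rangle-\langle G_k,Q_k\rangle+(l-k)\tau/N .$$
Budgets are additive. By (4), every budget lies in $[\tau/N,2\tau]$.

Let $g_j(k)$ be the $j$th largest eigenvalue of $G_k$, with $g_0(k)=\infty$ and $g_j(k)=0$ for $j>\dim V_k$. Call $I=(a,b]$ **$j$-rigid** if
$$\beta(I)\le\delta^2g_j(k)\qquad\text{for all }a<k<b .$$
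Every interval is $0$-rigid. Unit intervals are $j$-rigid for every $j$, and they are the only $(K+1)$-rigid intervals. Subintervals of $j$-rigid intervals are $j$-rigid.

**Lemma 8.** For any interval $(a,b]$ and $0\le j\le K$, there are cuts $a=k_0<\dots<k_p=b$ such that the pieces $I_i=(k_{i-1},k_i]$ satisfy:

1. $g_{j+1}(k_i)\le\beta(I_i)$ for $1\le i<p$;
2. each $I_i$ is a disjoint union of at most $L$ dyadic $(j+1)$-rigid intervals.

*Proof.* Let $k_i$ be the first $k>k_{i-1}$ for which $k=b$ or $g_{j+1}(k)\le\beta(k_{i-1},k]$. This gives the first property.

For $k_{i-1}<k<k_i$, the increasing function $s(k)=\beta(k_{i-1},k]$ satisfies $s(k)<g_{j+1}(k)$. Group these cuts by $\lfloor\log_{1+\delta^2}(Ns(k)/\tau)\rfloor$. There are at most $3\delta^{-2}\log_2(2N)$ groups, each a run of consecutive cuts.

For a run $u,\dots,v$ with $u<v$, and any $k$ in it,
$$\beta(u,v]=s(v)-s(u)\le\delta^2s(u)\le\delta^2g_{j+1}(k).$$
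So $(u,v]$ is $(j+1)$-rigid. It splits into at most $2\log_2(2N)$ dyadic intervals. The rest of $I_i$ consists of unit intervals, at most one more than the number of groups. The total is at most $L$. ∎

### 3.4 The main induction

Put $\eta_j=\delta+16K(K+1-j)\delta$. Then $\eta_0\le33K^2\delta=\varepsilon/(10r)$.

**Lemma 9.** Let $0\le j\le K+1$, let $I=(a,b]$ be $j$-rigid, and let $H$ be a state at cut $a$. Then $\mathrm{Search}_j(I,H)$ returns some $H'$ with
$$\langle H',Q_b\rangle\ge\langle H,Q_a\rangle-\eta_j\big(\operatorname{tr}H-\operatorname{tr}H'+\beta(I)\big). \tag{5}$$

*Proof.* We use downward induction on $j$.

**Base case.** For $j=K+1$, the interval has length one. Choose $Z\in\mathcal Z_b$ within $\delta$ of the projector onto the range of $Q_b$, so that $Q_b\preceq Z+\delta\mathbf 1$. Let $H'$ be the corresponding output and put $D=A-H'\succeq0$. Then $DZ=0$, so $\langle D,Q_b\rangle\le\delta\operatorname{tr}D$. By (4), $\langle A,Q_b\rangle\ge\langle H,Q_a\rangle$. This proves (5).

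Now let $j\le K$. Write $\beta=\beta(I)$ and $\eta=\eta_{j+1}$, and take the pieces $I_1,\dots,I_p$ of Lemma 8.

**Step 1: heavy and light directions.** For $1\le i\le p$, put
$$R_i=\Phi^*_{k_i,b}Q_b-Q_{k_i}.$$
By (4), $0\preceq R_i\preceq\mathbf 1$. Also $\langle G_{k_i},R_i\rangle\le\beta$.

For $i<p$, let $\Pi_i'$ project onto the top $j$ eigenvectors of $G_{k_i}$, and let $\Pi_i=\mathbf 1-\Pi_i'$. Rigidity and Lemma 8 give, respectively,
$$\Pi_i'\preceq(\delta^2/\beta)\,G_{k_i},\qquad \langle G_{k_i},\Pi_i\rangle\le K\beta(I_i). \tag{6}$$
Hence $\|\Pi_i'R_i^{1/2}\|^2=\langle\Pi_i',R_i\rangle\le\delta^2$. It follows that
$$F_i:=R_i-\Pi_iR_i\Pi_i=\Pi_i'R_i+\Pi_iR_i\Pi_i'$$
satisfies $\|F_i\|_{\rm op}\le2\delta$. For $i=p$ we have $R_p=0$, and we set $\Pi_p=F_p=0$.

**Step 2: a score for each piece.** Fix $P\in\mathcal P_b$ within $\delta$ of $Q_b-(\eta+3\delta)\mathbf 1$. For $k_{i-1}\le k\le k_i$, define
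$$S^i_k=\Phi^*_{k,k_i}(\Pi_iR_i\Pi_i+Q_{k_i})-Q_k,\qquad W^i_k=\Phi^*_{k,b}P-S^i_k-Q_k .$$
By (4) and (6),
$$S^i_k\succeq0,\qquad \langle G_k,S^i_k\rangle\le(K+1)\beta(I_i)\le\nu_i:=2K\beta(I_i). \tag{7}$$
Substituting the definitions gives
$$W^i_k=\Phi^*_{k,b}(P-Q_b)+\Phi^*_{k,k_i}F_i .$$
Consequently, for $k_{i-1}\le k\le l\le k_i$,
$$W^i_k=\Phi^*_{k,l}W^i_l,\qquad W^i_k\preceq-\eta\mathbf 1,\qquad W^p_b\succeq-(\eta+4\delta)\mathbf 1. \tag{8}$$

For a descendant $H'$ of $H$ at cut $k$, put $E=\Phi_{a,k}H-H'$. Then $0\preceq E\preceq G_k$ and $\operatorname{tr}E=\operatorname{tr}H-\operatorname{tr}H'$. Define the *score*
$$J^i_k(H')=\langle H',Q_k\rangle-\langle E,W^i_k\rangle .$$
Up to a term independent of $H'$, it equals $\langle H',\Phi^*_{k,b}P-S^i_k\rangle$. This is the form used in pruning.

We track a state through the lists, starting at $H\in\mathcal L_a$ with score $\langle H,Q_a\rangle$. We cross the dyadic intervals of Lemma 8 from left to right. At each cut $k_i$ with $1\le i<p$, we switch from the score $J^i$ to $J^{i+1}$.

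**Step 3: crossing a dyadic interval $(k,l]\subseteq I_i$.** Let $H_1\in\mathcal L_k$ be the tracked state. By induction, $\mathrm{Search}_{j+1}((k,l],H_1)$ returns a state $H_2$ with
$$\langle H_2,Q_l\rangle\ge\langle H_1,Q_k\rangle-\eta\big(\operatorname{tr}D+\beta(k,l]\big),\qquad D=\Phi_{k,l}H_1-H_2\succeq0 .$$
The matrix $E$ changes to $\Phi_{k,l}E+D$. So (8) gives
$$J^i_l(H_2)-J^i_k(H_1)=\langle H_2,Q_l\rangle-\langle H_1,Q_k\rangle-\langle D,W^i_l\rangle\ge-\eta\,\beta(k,l].$$

By (3) and (7), pruning keeps a state $H_3\in\mathcal L_l$ in the same class as $H_2$ with
$$J^i_l(H_3)\ge J^i_l(H_2)-4\nu_i\delta/L .$$
We track $H_3$ next. There are at most $L$ crossings per piece, so all crossings together lower the score by at most
$$(\eta+8K\delta)\beta. \tag{9}$$

Let $H_{\rm end}\in\mathcal L_b$ be the last tracked state, and put $t=\operatorname{tr}H-\operatorname{tr}H_{\rm end}$. Passing to a descendant never lowers the class, and pruning preserves it. So every tracked state satisfies
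$$\widehat{\operatorname{tr}E}\le2\hat t\le2(t+\beta). \tag{10}$$

**Step 4: switching scores at $k_i$.** Abbreviate
$$G=G_{k_i},\quad \Pi=\Pi_i,\quad \Pi'=\Pi'_i,\quad S=S^{i+1}_{k_i},\quad F=\Phi^*_{k_i,k_{i+1}}F_{i+1}.$$
Then $R_i=S+F$ and $S^i_{k_i}=\Pi R_i\Pi$. The score therefore changes by
$$\langle E,S-\Pi R_i\Pi\rangle=\langle E,S-\Pi S\Pi\rangle-\langle \Pi E\Pi,F\rangle .$$
Since $E\preceq G$, (6) bounds the modulus of the last term by $2K\delta\beta(I_i)$.

For the first term, put $x=S^{1/2}\Pi E^{1/2}$ and $y=S^{1/2}\Pi'E^{1/2}$. Then
$$\langle E,S-\Pi S\Pi\rangle=\|x+y\|^2-\|x\|^2\ge-2\|x\|\|y\| .$$
Both projectors commute with $G$, so $\Pi E\Pi\preceq G$ and $\Pi'E\Pi'\preceq G$. Also $\Pi'E\Pi'\preceq(\operatorname{tr}E)\Pi'$. Using (6) and $\beta\le2\tau$, we get
$$\Pi'E\Pi'\preceq\min\{1,\ \delta^2\operatorname{tr}E/\beta\}\,G\preceq\big(\delta^2\,\widehat{\operatorname{tr}E}/\beta\big)\,G .$$
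Now (7) and (10) give
$$\|x\|^2\le\nu_{i+1},\qquad \|y\|^2\le2\delta^2\nu_{i+1}(t+\beta)/\beta .$$
Since $\sum_i\nu_i=2K\beta$, all switches together lower the score by at most
$$2K\delta\beta+4K\delta\sqrt{2\beta(t+\beta)}\le2K\delta\beta+6K\delta(t+\beta). \tag{11}$$

**Step 5: conclusion.** By (8), the final score is at most $\langle H_{\rm end},Q_b\rangle+(\eta+4\delta)t$. Combining this with (9) and (11),
$$\langle H_{\rm end},Q_b\rangle\ge\langle H,Q_a\rangle-(\eta+16K\delta)(t+\beta).$$
Since $\eta+16K\delta=\eta_j$, this is (5). ∎

**Proof of Proposition 6.** Apply Lemma 9 with $j=0$, $I=(0,N]$ and $H=G_0$. For some returned state $H'$, the loss $t=\|X\|^2-\operatorname{tr}H'$ satisfies $t\le\mathrm{OPT}+\eta_0(t+2\tau)$. Since $\tau\le2r\,\mathrm{OPT}$ and $\eta_0\le\varepsilon/(10r)$,
$$t\le\frac{1+0.4\varepsilon}{1-0.1\varepsilon}\,\mathrm{OPT}\le(1+\varepsilon)\mathrm{OPT}.$$
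Lemma 7 finishes the proof. ∎

**Proof of Theorem 1.** Put $\alpha=\varepsilon/7$ and $K=\lceil49r/\alpha^2\rceil$. Run the exact sweep to get $X'$. Apply Proposition 6 to $X'$ with accuracy $\alpha$, obtaining $Y$. If $Y_\star$ is optimal for $X$, then (2) and $c\ge0$ give
$$(1-\alpha)\|X-Y\|^2\le\|X'-Y\|^2+c\le(1+\alpha)\big(\|X'-Y_\star\|^2+c\big)\le(1+\alpha)^2\,\mathrm{OPT}_r(X).$$
The resulting factor is at most $1+\varepsilon$.

For the running time, use $uv\le u^2+v^2$ with $u=O(K^3)$ and $v=\log\log(2N)$. This gives $(\log 2N)^{O(K^3)}\le2^{O(K^6)}N^{o(1)}$, where the $o(1)$ does not depend on $r$ or $\varepsilon$. ∎

## 4. Leverage score sampling: proof of Theorem 2

Put $X=n^{-N/2}f$. Then $\|X\|\le1$ and $n^N\sum_zX(z)^4\le1$. We run the sweep of Section 2 with estimated matrices $\Gamma_k$, without forming the $Z_k$.

**The sampling distribution.** At step $k$ we have $A_k=F^{\mathsf T}X_{(k)}$ with $F=B\otimes\mathbf 1_n$. Here $B$ is the contraction with $n^{k-1}$ rows given by the cores $C_1^{\mathsf T},\dots,C_{k-1}^{\mathsf T}$. Successive QR factorizations give $B=OT$. In this factorization $\|T\|_{\rm op}\le1$, and $O$ is a left-orthogonal chain of cores with at most $K$ columns.

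By [1, Theorem 1.1], one can sample a row of such a chain in polynomial time, with probability proportional to its squared norm. This is its leverage score distribution. Sample a row of $O$ in this way and append a uniform index in $[n]$. The resulting distribution $q$ on $[n]^k$ has computable probabilities, and
$$\|F[x,:]\|^2\le Kn\,q(x).$$

**The estimator.** For $y\in[n]^{N-k}$, put $a(x,y)=F[x,:]^{\mathsf T}X(x,y)/q(x)$. Then
$$\mathbb E_{x\sim q}\,a(x,y)=A_k[:,y],\qquad \mathbb E_{x\sim q}\|a(x,y)\|^2\le Kn\sum_xX(x,y)^2 .$$
Draw $y$ uniformly and $x,x'\sim q$, all independently. The matrix $M=n^{N-k}a(x,y)a(x',y)^{\mathsf T}$ costs two queries and has mean $A_kA_k^{\mathsf T}$. By Cauchy–Schwarz,
$$\mathbb E\|M\|^2\le(Kn)^2n^{N-k}\sum_y\Big(\sum_xX(x,y)^2\Big)^2\le(Kn)^2n^N\sum_zX(z)^4\le(Kn)^2 .$$

Average $m$ independent copies of $M$, and let $\Gamma_k$ be the nearest symmetric positive semidefinite matrix in Frobenius norm. This projection does not increase the Frobenius error. Conditionally on the earlier steps, $\xi_k=\|\Gamma_k-A_kA_k^{\mathsf T}\|_{\rm op}$ therefore has mean at most $Kn/\sqrt m$.

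For $k=N$ there is no $y$. The average of $m$ copies of $a(x)$ is then an estimate $\tilde Z$ of $Z_{N-1}$, whose error $\zeta=\|\tilde Z-Z_{N-1}\|$ has mean at most $\sqrt{Kn/m}$. The explicit train $X''=C^*\tilde Z\in\mathrm{TT}_K$ satisfies $\|X''-X'\|\le\zeta$.

**The error.** Take
$$\alpha=\varepsilon/22,\qquad K=\lceil r/\alpha^2\rceil,\qquad m=\lceil(40rNKn/\alpha^2)^2\rceil .$$
By Markov's inequality, with probability at least $9/10$ we have $2r\sum_k\xi_k\le\alpha^2$ and $\zeta\le\alpha$. In that event $\omega\le2\alpha^2$ and $\|X''\|\le2$. By (1),
$$|\langle X-X'',Y\rangle|\le3\alpha\|Y\|\qquad\text{for all }Y\in\mathrm{TT}_r .$$

Apply Proposition 6 to $X''$ with accuracy $\alpha$, obtaining $Y$ with $\|Y\|\le2$. An optimal $Y_\star$ for $X$ has norm at most $1$. Hence
$$\begin{aligned}\|X-Y\|^2-\|X-Y_\star\|^2&=\|X''-Y\|^2-\|X''-Y_\star\|^2-2\langle X-X'',Y-Y_\star\rangle\\&\le4\alpha+18\alpha=\varepsilon .\end{aligned}$$
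Return $g=n^{N/2}Y$. The number of queries is at most $2Nm=O(N^3n^2r^4/\varepsilon^8)$. ∎

## 5. Hardness

Both reductions use modes of different sizes, which can be padded with zeros. They also use square roots of rationals. Since $\sqrt{\mathrm{OPT}_r}$ is 1-Lipschitz, rounding these to polynomially many bits preserves the gaps.

### 5.1 Proof of Theorem 3

We use the following theorem of Guruswami and Lee [13]. For all integers $Q,c\ge2$ and all $\alpha>0$, it is NP-hard to distinguish these two cases for a $Qc$-uniform hypergraph.

- **Yes:** the vertices have a $c$-colouring in which every hyperedge contains each colour at least $Q-1$ times.
- **No:** every vertex set of measure at least $\alpha$ contains a hyperedge.

Let $V$ be the vertex set and $w$ the probability measure on it. Write $\theta=(a+1)/c$ with integers $a\ge1$ and $c\ge1/\varepsilon$. Put
$$Q=c,\quad \alpha=\varepsilon/4,\quad M=|V|,\quad r=(a+1)cM,\quad K=c^2M-1 .$$
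Then $r/(K+1)=\theta$.

**The tensor.** List every hyperedge $\ell=\lceil c^2M^2/\alpha\rceil$ times, as $e_1,e_2,\dots$. Let $d_{v,t}$ be $M$ times the multiplicity of $v$ in $e_t$ if $v\in e_t$, and let $d_{v,t}=1$ otherwise. Thus $\sum_{v\in e_t}d_{v,t}=K+1$.

Block $t$ consists of two consecutive modes, each with orthonormal basis $\{|v,i\rangle: v\in V,\ 1\le i\le d_{v,t}\}$. Define
$$\phi_{v,t}=d_{v,t}^{-1/2}\sum_i|v,i\rangle\otimes|v,i\rangle,\qquad \phi_v=\bigotimes_t\phi_{v,t},\qquad X=\sum_v\sqrt{w_v}\,\phi_v .$$
The $\phi_v$ are orthonormal. So $X$ is a unit tensor, and it has an explicit train of polynomial size.

**Yes case.** Keep only the terms of $X$ belonging to the $a$ colours of largest measure. The squared error is at most $1-a/c\le1-\theta+\varepsilon$.

Each hyperedge contains at most $c^2-(c-a)(c-1)=(a+1)c-a$ kept vertices. The rank inside a block is therefore at most $M+M((a+1)c-a)\le r$. The rank between blocks is at most $M\le r$.

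**No case.** Let $Y\in\mathrm{TT}_K$ be a unit tensor, and put $y_v=\langle\phi_v,Y\rangle$. Let $U$ be the span of the $\phi_v$. Let $U_t\supseteq U$ be the span of the orthonormal vectors
$$\Big(\bigotimes_{s<t}\phi_{u,s}\otimes|u,i\rangle\Big)\otimes\Big(|v,j\rangle\otimes\bigotimes_{s>t}\phi_{v,s}\Big). \tag{12}$$

The spaces $U_t\cap U^\perp$ are pairwise orthogonal. Indeed, $U_t\cap U^\perp$ is spanned by products over blocks whose factor in block $t$ is orthogonal to every $\phi_{v,t}$. For $s\ne t$, the space $U_s$ is spanned by products whose factor in block $t$ is some $\phi_{v,t}$. So the projections $E_t$ of $Y$ onto $U_t\cap U^\perp$ satisfy
$$\sum_t\|E_t\|^2\le1. \tag{13}$$

Arrange the inner products of $Y$ with the vectors (12) in a matrix with rows $(u,i)$ and columns $(v,j)$. This is a compression of an unfolding of $Y$, so it has rank at most $K$. Its distance from the diagonal matrix with entries $y_v/\sqrt{d_{v,t}}$ is exactly $\|E_t\|$.

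Let $B=\{v:y_v^2>\alpha/M\}$, and suppose that $B$ contains a hyperedge. For each of its $\ell$ copies $t$, the diagonal matrix has at least $K+1$ entries whose squares exceed $\alpha/(c^2M^2)$. The Eckart–Young theorem gives $\|E_t\|^2>\alpha/(c^2M^2)$ for all these $t$. This contradicts (13).

Hence $w(B)<\alpha$. Applying Cauchy–Schwarz on $B$ and on its complement,
$$|\langle X,Y\rangle|\le\sum_v\sqrt{w_v}\,|y_v|\le2\sqrt\alpha .$$
Since $\mathrm{TT}_K$ is closed under scaling, $\mathrm{OPT}_K(X)\ge1-4\alpha=1-\varepsilon$. ∎

### 5.2 Proof of Theorem 4

Let $P$ be the random walk matrix of a regular undirected graph on $V$, and let $\chi_S$ be the indicator vector of $S\subseteq V$. The Small-Set Expansion Hypothesis [14] says that for every $\eta>0$ there is $\delta>0$ such that, with $s=\delta|V|$, it is NP-hard to distinguish these two cases.

- **Yes:** some $S$ of size $s$ has $\chi_S^{\mathsf T}P\chi_S\ge(1-\eta)s$.
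- **No:** every $S$ of size $s$ has $\chi_S^{\mathsf T}P\chi_S\le\eta s$.

We may assume $s\ge2$. Gandhi and Kortsarz [15] related small-set expansion to choosing vertices that touch few edges. We use walks in place of edges, and we must also exclude approximations that do not come from vertex sets.

**The tensor.** Put $m=N-1$ and $r=|V|-s$. Index the $N$ modes by
$$u_1,\quad(v_1,u_2),\quad\dots,\quad(v_{m-1},u_m),\quad v_m\qquad(u_k,v_k\in V),$$
so that cut $k$ separates $u_k$ from $v_k$. For $V\times V$ matrices $M_1,\dots,M_m$, let $T(M_1,\dots,M_m)$ be the tensor with entries
$$\prod_{k=1}^mM_k[u_k,v_k]\ \prod_{k=1}^{m-1}\sqrt{P[v_k,u_{k+1}]} .$$
Take $X=T(\mathbf 1,\dots,\mathbf 1)$. It has polynomial size for fixed $N$.

Write $T_k(M)$ for the tensor with $M$ in position $k$ and identities elsewhere. Since $P$ is doubly stochastic, $T_k(M)_{(k)}=L_kMR_k^{\mathsf T}$ for fixed matrices $L_k,R_k$ with orthonormal columns. Direct summation also gives, for $j<k$,
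$$\langle T_j(M),T_k(M')\rangle=\operatorname{diag}(M)^{\mathsf T}P^{k-j}\operatorname{diag}(M'). \tag{14}$$

**Yes case.** Let $D$ be the diagonal projector onto $V\setminus S$. Then $T(D,\dots,D)\in\mathrm{TT}_r$. Its squared error is $|V|$ times the probability that a stationary walk with $m$ vertices meets $S$. Such a walk either starts in $S$ or enters it from outside. Hence
$$\mathrm{OPT}_r(X)\le s(1+m\eta).$$

**No case.** Let $\mathcal C=\{f\in[0,1]^V:\sum_vf_v=s\}$. We claim that
$$f^{\mathsf T}P^hg\le9\eta s\qquad\text{for all }f,g\in\mathcal C\text{ and }h\ge1. \tag{15}$$
Since $P\mathcal C\subseteq\mathcal C$, it suffices to take $h=1$. By bilinearity, it suffices to take extreme points $f=\chi_A$ and $g=\chi_B$ with $|A|=|B|=s$.

Split each of $A$ and $B$ into three parts of size at most $s/2$. The union of a part of $A$ and a part of $B$ lies in a set of size $s$. So each of the nine pairs contributes at most $\eta s$, which proves (15).

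Now let $Y\in\mathrm{TT}_r$. The matrix $L_k^{\mathsf T}Y_{(k)}R_k$ has rank at most $|V|-s$. Let $M_k$ be the orthogonal projector onto an $s$-dimensional subspace of its kernel. Then
$$\langle Y,T_k(M_k)\rangle=0,\qquad \langle X,T_k(M_k)\rangle=\|T_k(M_k)\|^2=s,\qquad \operatorname{diag}(M_k)\in\mathcal C .$$

Put $Z=\sum_kT_k(M_k)$. Then $\langle X-Y,Z\rangle=ms$. By (14) and (15), $\|Z\|^2\le ms(1+9m\eta)$. Cauchy–Schwarz gives
$$\|X-Y\|^2\ge\frac{ms}{1+9m\eta}.$$

The ratio between the two cases is at least $m/((1+m\eta)(1+9m\eta))$. For small enough $\eta$, this exceeds $N-1-\varepsilon$. ∎

## 6. Limitations

The dependence on $r/\varepsilon$ in Theorems 1 and 2 is far too large for practical use, and we have not optimized it. The recursion uses the linear order of the cuts, and we have not extended it to general trees. Theorem 4 is conditional. Whether the factor $N-1$ is optimal assuming only P ≠ NP remains open.
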